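# Intrinsic chirality of graphs: completeness of the Wu invariant and a characterization for all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Fletcher and Nikkuni used the Wu invariant to prove that certain graphs are intrinsically chiral. We prove that for 3-connected graphs the Wu invariant is a complete obstruction: if it does not distinguish some embedding from its mirror image, up to relabelling, then the graph has an achiral embedding. This fails for a 2-connected graph on 14 vertices. For an arbitrary graph, we characterize the groups of automorphisms that are induced, with prescribed orientations, by homeomorphisms of an embedding in $S^3$. This yields a combinatorial characterization of all intrinsically chiral graphs, and we show that recognizing them is coNP-complete.

## 1. Introduction

Graphs are finite and have no loops or isolated vertices. Parallel edges are allowed, but 3-connected graphs are simple. We regard a graph as a topological space on which automorphisms act affinely, so $\operatorname{Fix}\sigma$ includes the midpoints of reversed edges. Embeddings are tame, and we pass freely between the PL and smooth categories.

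A *signed automorphism* of $G$ is a pair $\gamma=(\sigma,s)\in\operatorname{Aut}(G)\times\{\pm1\}$. A group $H$ of signed automorphisms is *realizable* if there is an embedding $f:G\to S^3$ such that, for each $(\sigma,s)\in H$, some homeomorphism $h$ of $S^3$ of degree $s$ satisfies $hf=f\sigma$. It is *linear* if, for some $f$, these homeomorphisms can be given by a homomorphism $H\to O(4)$. We use the same words for $\gamma$ when $H=\langle\gamma\rangle$.

The graph $G$ is *intrinsically chiral* if no $(\sigma,-1)$ is realizable. By passing to an odd power, it suffices to consider $\sigma$ whose order is a power of 2.

### Previous results

Intrinsic chirality has been determined for Möbius ladders [F89], complete graphs [FW92], complete multipartite graphs [FF], and simple graphs with at most twelve edges [CKN].

The main general tool is rigidity. Flapan [F95] proved that a realizable signed automorphism of a 3-connected graph is realizable by a map of finite order. Flapan and Weaver [FW96] characterized the intrinsically chiral 3-connected graphs in terms of their automorphisms. Flapan, Naimi, Pommersheim and Tamvakis [FNPT] proved rigidity for orientation-preserving groups on 3-connected graphs, and restricted the groups that can occur for other graphs. Flapan and Yu [FY] extended rigidity to embeddings without certain separating spheres. Rigidity is false for general graphs.

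The algebraic tool is the Wu invariant $\mathcal L(f)\in L(G)$, recalled in §3. A homomorphism $\varepsilon:L(G)\to\mathbb Z$ gives a *reduced Wu invariant* $\varepsilon(\mathcal L(f))$. Its parity is independent of $f$, and we call $\varepsilon$ *odd* if this parity is odd. Flapan, Fletcher and Nikkuni [FFN] used odd invariants preserved by automorphisms to prove that $K_7$, the odd Möbius ladders with at least five rungs, and the Heawood graph are intrinsically chiral. Nikkuni and Taniyama [NT] determined the relation between symmetries and Wu invariants for $K_5$ and $K_{3,3}$.

### New results

Let $\gamma=(\sigma,s)$ have order $n$, a power of 2. Call $\gamma$ *elementary* if $n=1$ or one of the following holds.

* **(M) Mirror.** $n=2$, $s=-1$, $\operatorname{Fix}\sigma$ is planar, and $\sigma$ preserves no component of $G\setminus\operatorname{Fix}\sigma$.
* **(I) Inversion.** $n=2$, $s=-1$, and $\operatorname{Fix}\sigma$ has at most two points.
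* **(A) Axis.** $\gamma^{n/2}$ has sign $+1$, and $F=\operatorname{Fix}\sigma^{n/2}$ is a circle or a possibly empty disjoint union of arcs and points. If $s=+1$, all points of $F$ have the same stabilizer in $\langle\gamma\rangle$. If $s=-1$, then $\sigma^2$ fixes $F$ pointwise, $\sigma$ has at most two fixed points, and $\sigma$ reverses $F$ when $F$ is a circle.

**Theorem A.** *Let $G$ be 3-connected and let $\gamma=(\sigma,s)$ have order $n$, a power of 2. The following are equivalent.*

* (a) *$\gamma$ is realizable.*
* (b) *Some embedding $f$ satisfies $\sigma^*\mathcal L(f)=s\,\mathcal L(f)$.*
* (c) *There is no odd $\varepsilon$ with $\sum_{j=0}^{n-1}s^j\,\varepsilon\circ(\sigma^*)^j=0$.*
* (d) *$\gamma$ is elementary.*

*In particular, $G$ is intrinsically chiral if and only if $\sigma^*\mathcal L(f)\ne-\mathcal L(f)$ for all embeddings $f$ and all automorphisms $\sigma$.*

Thus reduced Wu invariants detect every intrinsically chiral 3-connected graph. The equivalence of (a) and (d) is in substance known [F95, FW96]. The new implication is (b)⇒(d), which turns a homological symmetry into a geometric one. Its proof uses no 3-manifold theory.

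For general graphs we need a definition. A *block* is a connected graph without a cut vertex, and a *bond* is a block with two vertices. A *decomposition* of a block $B$ is a finite tree $T$ with an assignment of the edges of $B$ to nodes of $T$, such that each edge of $T$ splits $B$ into two subgraphs with exactly two common vertices. The *piece* $B_t$ at a node $t$ consists of the edges assigned to $t$ and, for each tree edge at $t$, a *virtual edge* joining the two common vertices. The pieces are blocks, and $B$ is their 2-sum: glue corresponding virtual edges and then delete them.

If a group acts on $B$, the decomposition is *invariant* when the group acts on $T$ compatibly with the assignment. The stabilizer of $t$ then induces a group of signed automorphisms of $B_t$.

**Theorem B.** *A group $H$ of signed automorphisms of any graph $G$ is realizable if and only if every block of $G$ has a decomposition, invariant under the stabilizer of that block in $H$, in which every piece is a bond or has a linear induced group.*

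**Theorem C.** *A graph $G$ has an achiral embedding if and only if it has an automorphism $\sigma$ of 2-power order with the following property. For $H=\langle(\sigma,-1)\rangle$, every block has a decomposition, invariant under its stabilizer, in which every piece is a bond or has an induced group with an elementary generator.*

*Deciding intrinsic chirality is coNP-complete, and remains so for 3-connected graphs.*

**Theorem D.** *There is an intrinsically chiral, simple, 2-connected graph on 14 vertices with an embedding $f$ and an automorphism $\sigma$ of order 4 such that $\sigma^*\mathcal L(f)=-\mathcal L(f)$.*

So Theorem A needs 3-connectivity. It also needs the hypothesis on the order; see the end of §3.

## 2. Elementary means linear

**Lemma 2.1.** *A signed automorphism of 2-power order of any graph is linear if and only if it is elementary.*

*Proof.* Assume $n\ge2$. The conditions on $F$ in (A) say exactly that $F$ embeds in a round circle so that $\sigma|_F$ extends to a rotation if $s=+1$, or to a reflection if $s=-1$. This is clear when $F$ is a circle. Otherwise, for $s=+1$, the group induced on $F$ permutes its components freely, and we place one component from each orbit in a fundamental arc. For $s=-1$, at most two components are invariant. We centre these at the fixed points of the reflection and place the others in mirror pairs.

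Suppose $\gamma$ is induced by $Q\in O(4)$ of order $n$. If $n=2$ and $s=-1$, then $Q$ is conjugate to $\operatorname{diag}(-1,1,1,1)$ or $\operatorname{diag}(-1,-1,-1,1)$. These give (M) and (I). Otherwise $Q^{n/2}$ is an involution in $SO(4)$. If it is $-I$, then $F$ is empty. If not, it fixes a 2-plane $P$ and is $-I$ on $P^\perp$. Then $Q|_{P^\perp}$ is a rotation, so $\det Q|_P=s$. Since $F$ lies in the circle $P\cap S^3$, we get (A).

Conversely, in case (M), embed $\operatorname{Fix}\sigma$ in an equatorial 2-sphere. Embed one component of $G\setminus\operatorname{Fix}\sigma$ from each exchanged pair in the upper hemisphere, and reflect.

In case (I), take $Q=\operatorname{diag}(-1,-1,-1,1)$. In case (A), take the direct sum of the rotation or reflection above with a rotation through $2\pi/n$. (If $F$ is empty and $s=+1$, the first summand is the identity.) In both cases $\operatorname{Fix}\sigma^{n/2}$ embeds equivariantly in $S=S^3\cap\operatorname{Fix}Q^{n/2}$. The group acts freely on the rest of $G$, and freely on the connected manifold $S^3\setminus S$. Subdivide the edges at their midpoints. Then embed the remaining vertices and edges one orbit at a time, using general position in $(S^3\setminus S)/\langle Q\rangle$. ∎

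## 3. Proof of Theorem A

### 3.1. The Wu invariant

For a simple graph $G$, let $X\subset G\times G$ be the union of the products of pairs of disjoint closed cells. The involution $\tau(x,y)=(y,x)$ acts freely on this 2-complex. Put
$$L(G)=H^2(X/\tau;\mathbb Z^-),$$
where the coefficients are twisted by the double cover. An embedding $f:G\to\mathbb R^3$ has a Gauss map
$$\Phi_f:X\to S^2,\qquad \Phi_f(x,y)=\frac{f(x)-f(y)}{|f(x)-f(y)|},$$
with $\Phi_f\tau=-\Phi_f$. The Wu invariant $\mathcal L(f)$ is the pullback of a generator $\Sigma$ of $H^2(\mathbb{RP}^2;\mathbb Z^-)\cong\mathbb Z$.

We use the following facts. See [T, N] and [FFN, §2].

**(W1)** The group $L(G)$ is free abelian. It is generated by symbols $E^{e,e'}=E^{e',e}$ for disjoint oriented edges, which change sign when an edge is reversed. For an edge $e$ and a vertex $x\notin e$, the sum of $E^{e,e'}$ over the edges $e'$ at $x$ disjoint from $e$, oriented away from $x$, is zero. In any diagram,
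$$\mathcal L(f)=\sum\ell(e,e')E^{e,e'},$$
where $\ell$ counts crossings with signs. The class $\mathcal L(f)$ is an isotopy invariant in $S^3$, changes sign under reflection, and satisfies $\mathcal L(f\sigma)=\sigma^*\mathcal L(f)$.

**(W2)** The Wu invariants of embeddings of $G$ form exactly one coset of $2L(G)$. Indeed, a crossing change adds $0$ or $\pm2E^{e,e'}$, and a clasp of either sign can be inserted between any two disjoint edges.

**(W3)** For a subdivision of $K_5$ or $K_{3,3}$, we have $L\cong\mathbb Z$, and the Wu invariant is always odd.

**(W4)** (Nikkuni [N].) If $G$ is 3-connected, with first Betti number $\beta$, then
$$\operatorname{rank}L(G)=\tfrac12\Big(\beta^2+\beta+4|E|-\sum_v(\deg v)^2\Big).$$

Now (a)⇒(b) follows from (W1), and (d)⇒(a) from Lemma 2.1.

For (b)⇔(c), let $L_0\subset L(G)$ be the subgroup fixed by $s\sigma^*$. The quotient $L(G)/L_0$ is free. So the coset in (W2) meets $L_0$ if and only if no odd $\varepsilon$ vanishes on $L_0$. The image of $\sum_j(s\sigma^*)^j$ has finite index in $L_0$. Hence vanishing on $L_0$ is equivalent to the equation in (c).

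It remains to prove (b)⇒(d). Assume (b), with $n\ge2$.

### 3.2. An area function

Let $C=\langle\gamma\rangle$ act on $G$ through $\sigma$, and diagonally on $X$. Put $K=C\times\langle\tau\rangle$, and define $\chi:K\to\{\pm1\}$ by $\chi(\gamma)=s$ and $\chi(\tau)=-1$. For $k\in K$, let $m(k)$ be the order of its image in $C$, and let $X^k$ be its fixed set.

**Lemma 3.1.** *There is a continuous $\varphi:X\to\mathbb R/\mathbb Z$ with $\varphi(kz)=\chi(k)\varphi(z)$ for all $k\in K$, such that the following hold whenever $m=m(k)\geq2$.*

* (P1) *If $\chi(k)=-1$, then $\varphi=m/4$ on $X^k$.*
* (P2) *If $\chi(k)=+1$, then $\varphi=2\varphi'$ on $X^k$, for a continuous $\varphi':X^k\to\mathbb R/\mathbb Z$ with $\varphi'\tau=-\varphi'$.*

*Proof.* Since $\dim X\le2$, the only obstruction to a $\tau$-equivariant homotopy between two $\tau$-equivariant maps $X\to S^2$ is their difference class $d\in L(G)$. Their pullbacks of $\Sigma$ differ by $\pm2d$, because $\Sigma$ lifts to twice a generator of $H^2(S^2)$. As $L(G)$ is torsion-free, (b) gives a $\tau$-equivariant homotopy $\Psi:X\times[0,1]\to S^2$ from $\Phi_f$ to $s\,\Phi_f\circ\sigma$.

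Subdivide $[0,1]$ finely and replace each path $\Psi(z,\cdot)$ by its piecewise geodesic interpolation. Extend $\Psi$ to $X\times\mathbb R$ by
$$\Psi(z,u+1)=s\,\Psi(\sigma z,u).$$
Then $\ell_z=\Psi(z,\cdot)$ is a loop of period $n$, and for $k=\gamma^j\tau^i$ we have
$$\ell_{kz}(u)=\chi(k)\,\ell_z(u+j).\tag{1}$$

Give $S^2$ total area 1. Let $\varphi(z)\in\mathbb R/\mathbb Z$ be the signed area of a 2-chain bounded by $\ell_z$. This is continuous in $z$. The antipodal map negates signed area, so (1) gives $\varphi(kz)=\chi(k)\varphi(z)$.

Now let $m=m(k)\ge2$. Replacing $k$ by an odd power changes neither $X^k$ nor $\chi(k)$, so we may assume $j=n/m$. For $z\in X^k$, equation (1) becomes
$$\ell_z(u+n/m)=\chi(k)\,\ell_z(u).$$

If $\chi(k)=1$, then $\ell_z$ runs $m$ times around the loop $\ell_z|_{[0,n/m]}$. Take $\varphi'(z)$ to be $m/2$ times the area of this shorter loop.

If $\chi(k)=-1$, write $\bar p$ for the antipodal image of a path $p$. Then $\ell_z$ runs $m/2$ times around a loop $p+\bar p$, where $p$ joins two antipodal points. Let $q$ be a great semicircle with the same ends. Then
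$$p+\bar p=(p-q)+(\bar p-\bar q)+(q+\bar q).$$
The first two cycles have opposite areas, and the third is a great circle, of area $1/2$. Hence $\varphi(z)=m/4$. ∎

### 3.3. Separation of variables

This is the only step that uses 3-connectivity in an essential way.

**Lemma 3.2.** *The function in Lemma 3.1 can be chosen to have the form*
$$\varphi(x,y)=\psi(x)-\psi(y)+\kappa,\tag{2}$$
*where $\kappa\in\{0,\frac12\}$, the map $\psi:G\to\mathbb R/\mathbb Z$ is continuous, and $\psi\sigma-s\psi$ is constant.*

*Proof.* The space $X$ is connected, since either coordinate can be moved among the vertices while the other stays at a vertex. The complex $X/\tau$ has $\binom{|V|}2$ vertices, $|E|(|V|-2)$ edges, and $\binom{|E|}2-\sum_v\binom{\deg v}2$ squares. Its Euler characteristic is therefore
$$\tfrac12\Big(\beta^2-\beta+4|E|-\sum_v(\deg v)^2\Big).$$
Its twisted $H^0$ vanishes, so (W4) shows that $H^1(X/\tau;\mathbb R^-)$ has dimension $\beta$. This space is the $(-1)$-eigenspace of $\tau$ on $H^1(X;\mathbb R)$.

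Let $p_1,p_2:X\to G$ be the projections. The map $\alpha\mapsto p_1^*\alpha-p_2^*\alpha$ sends $H^1(G;\mathbb R)$ into this eigenspace. If a cycle $Z$ misses a vertex $y$, the image of $\alpha$ takes the value $\alpha(Z)$ on $Z\times\{y\}$. Such cycles generate $H_1(G;\mathbb Z)$, because any Hamiltonian cycle has a chord. So the map is injective, hence bijective, and $\alpha$ is integral whenever its image is.

Thus the class of $\varphi$ is $p_1^*\alpha-p_2^*\alpha$ for a unique $\alpha\in H^1(G;\mathbb Z)$. Uniqueness gives $\sigma^*\alpha=s\alpha$. By averaging over $C$, represent $\alpha$ by a real 1-cochain satisfying the same equation. Integrating this cochain gives $\psi:G\to\mathbb R/\mathbb Z$, affine on edges, with $\psi\sigma-s\psi$ constant.

The function $\varphi(x,y)-\psi(x)+\psi(y)$ is null-homotopic, so it lifts to a map $r_0:X\to\mathbb R$. The sum $r_0+r_0\tau$ is a constant integer. By changing the lift, we may assume it is $2\kappa\in\{0,1\}$. Put $r=r_0-\kappa$, so that $r\tau=-r$. The function $r\sigma-sr$ is constant and changes sign under $\tau$, so it is zero.

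Hence $r(kz)=\chi(k)r(z)$ for all $k$. In particular, $r$ vanishes on $X^k$ when $\chi(k)=-1$. Replace $\varphi$ by $\varphi-r$ and each $\varphi'$ by $\varphi'-r/2$. ∎

For a closed walk $W$, the integer $\alpha(W)$ is the degree of $\psi$ on $W$. An *exchange* is a path $(x(t),y(t))$ in $X$ from a point $z$ to $\tau z$. Its *trace* is the closed walk consisting of $x(\cdot)$ followed by $y(\cdot)$.

**Lemma 3.3.** *If $\chi(k)=1$ and $m(k)\ge2$, then the trace $W$ of any exchange in $X^k$ satisfies $\alpha(W)\equiv2\kappa\pmod2$.*

*Proof.* For a real lift $\tilde\varphi$ of $\varphi$ along the exchange, $\tilde\varphi(0)+\tilde\varphi(1)$ is an integer whose parity does not depend on the lift. By (P2) it is even.

Choose lifts $\psi_1,\psi_2$ of $\psi(x(t)),\psi(y(t))$ with $\psi_2(0)=\psi_1(1)$. For the lift $\psi_1-\psi_2+\kappa$, the integer is $2\kappa-\alpha(W)$. ∎

### 3.4. The fixed sets

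The *marked points* of an automorphism are its fixed vertices and the midpoints of the edges it reverses. Since $G$ is simple, any two distinct marked points of one automorphism form a point of $X$. We will use the following observation twice.

> $(*)$ Suppose $s=-1$ and $\psi(x)-\psi(y)=\frac12$ for all distinct marked points $x,y$ of $\sigma$. Then $\operatorname{Fix}\sigma$ has at most two points.

Indeed, there can be at most two marked points. Also $2\psi$ is constant on $\operatorname{Fix}\sigma$, so $\psi$ would be constant on a pointwise fixed edge. Hence there is no such edge.

**Case 1: $n=2$ and $s=-1$.** Suppose $\operatorname{Fix}\sigma$ contained a subdivision of $K_5$ or $K_{3,3}$. Restricting (b) to it would make its Wu invariant equal to its own negative, contrary to (W3). So $\operatorname{Fix}\sigma$ is planar.

If (M) fails, some path $P$ in $G\setminus\operatorname{Fix}\sigma$ joins a vertex to its image under $\sigma$. Each edge of $P$ is disjoint from its image. So $(P,\sigma P)$ is an exchange in $X^{\gamma\tau}$, and $\chi(\gamma\tau)=1$. Its trace $W=P+\sigma P$ is invariant, while $\sigma^*\alpha=-\alpha$. Thus $\alpha(W)=0$, and Lemma 3.3 gives $\kappa=0$.

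By (P1), $\varphi=\frac12$ on $X^\gamma$. Now (2) and $(*)$ give (I).

**Case 2: $g=\gamma^{n/2}$ has sign $+1$.** Then $g$ acts nontrivially on $G$. Let $F$ be its fixed set. If $F$ is empty, (A) holds, so assume $F\neq\emptyset$.

Let $D\le C$ be the group of elements $h$ of sign $+1$ with $\psi h=\psi$. For any $h$ of sign $+1$, the function $\psi h-\psi$ is constant. So $D$ contains every element of sign $+1$ that has a fixed point, and in particular $g\in D$. Choose a vertex $x$ moved by $g$. Applying (P1) at $(x,gx)\in X^{g\tau}$ gives
$$\kappa=\tfrac12 .$$
By Lemma 3.3, $\alpha$ is odd on the trace of every exchange in $X^g$.

*The set $F$ has no vertex of degree at least 3.* Otherwise two points could be exchanged inside a three-edge star in $F$, by using the third edge as a siding. The trace would be null-homotopic.

*If $F$ contains a cycle $Z$, then $\alpha(Z)$ is odd and $F=Z$.* Two vertices of $Z$ can be exchanged by moving them forward in turn. The trace is $Z$, so $\alpha(Z)$ is odd. If $F\ne Z$, there is a marked point $y$ of $g$ outside $Z$. Then $\varphi$ has odd degree on the loop $Z\times\{y\}\subset X^g$, contrary to (P2).

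So $F$ is a circle or a disjoint union of arcs and points.

*The group $D$ fixes $F$ pointwise.* Otherwise $D$ moves a marked point $x$ of $g$. Since $D$ is a cyclic 2-group, some $h\in D$ has $hx\ne x$ and $h^2x=x$. The order of $h$ is at least 4, because $g$ fixes $x$. The point $hx$ is also a marked point of $g$, so $(x,hx)\in X^{h\tau}$. There (P1) gives $\varphi=0$, whereas (2) gives $\varphi=\frac12$. This is a contradiction.

If $s=+1$, it follows that every point of $F$ has stabilizer exactly $D$, and (A) holds.

If $s=-1$, then $n\ge4$ and $\psi\sigma^2=\psi$. So $\gamma^2\in D$, and $\sigma^2$ fixes $F$ pointwise. By (P1), $\varphi=0$ on $X^\gamma$, so (2) and $(*)$ show that $\sigma$ has at most two fixed points. Finally, if $F$ is a cycle $Z$, then $\alpha(\sigma Z)=-\alpha(Z)\ne0$, so $\sigma$ reverses $Z$. Again (A) holds.

This proves (b)⇒(d). The last sentence of Theorem A follows by passing to odd powers. ∎

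**Remark.** If $\sigma$ has order 3, then $\sum_{j=0}^2(\sigma^*)^j\mathcal L(f)$ is $\sigma$-invariant, and by (W2) it is the Wu invariant of an embedding. But the automorphism $(123)$ of $K_7$ is not realizable [FY]. So Theorem A does not extend to odd order.

## 4. Proof of Theorem B

### 4.1. Sufficiency

Let $\mathcal E(G)$ be the set of embeddings of $G$ in an oriented 3-sphere, up to orientation-preserving homeomorphism. Signed isomorphisms act on these sets by relabelling and, for sign $-1$, reversing the orientation. A group is realizable exactly when it fixes an element of $\mathcal E(G)$.

Every group of signed automorphisms of a bond is realizable. To see this, embed the bond as the suspension of a finite subset of $S^2$. Each permutation of that subset is induced by homeomorphisms of $S^2$ of both degrees. Suspend these, and exchange the poles if required.

For a decomposition of a block $B$, define a *sum*
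$$\prod_t\mathcal E(B_t)\longrightarrow\mathcal E(B)\tag{3}$$
as follows. Around each virtual edge $uv$ take a thin lens. This is a regular neighbourhood of the edge relative to its ends, so it is a ball meeting the rest of the piece only in the boundary points $u,v$. Remove the interiors of the lenses. Glue corresponding boundary spheres by orientation-reversing maps that match $u$ with $u$ and $v$ with $v$.

Proceeding along the tree, each step replaces a ball by a ball, so the result is $S^3$. The lenses are unique up to ambient isotopy fixing the pieces. The gluing maps are unique up to isotopy fixing $u$ and $v$. So (3) is well defined and commutes with signed isomorphisms.

There is a similar sum
$$\prod_B\mathcal E(B)\longrightarrow\mathcal E(G)\tag{4}$$
over the blocks of $G$. For each block and each cut vertex $v$ in it, use a ball that is the cone from $v$ on a small disc missing the block. If $v$ lies in $m$ blocks, take also an auxiliary oriented 3-sphere containing $m$ such cones, disjoint except for their common apex $v$. Remove the interiors and glue as before, and then take the split union over the components of $G$. Labelled families of disjoint discs in a punctured 2-sphere are unique up to isotopy. So (4) is also well defined and commutes with signed isomorphisms.

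Assume the condition of Theorem B. For one piece in each orbit, choose a class fixed by its stabilizer, and transport that class around the orbit. This gives a fixed point in the product in (3), and hence in $\mathcal E(B)$. The same argument with (4) gives a point of $\mathcal E(G)$ fixed by $H$.

### 4.2. Results from 3-manifold theory

The method of cutting a graph exterior, making a piece hyperbolic, and refilling it comes from [F95, FNPT]; see also [FY]. Here we apply it to all pieces at once, and retain the annuli that join different vertices as the edges of a decomposition.

**(G1)** (Jaco–Shalen, Johannson, Thurston [JS, J, Th].) Let $M$ be a compact, orientable, irreducible 3-manifold. Let $S\subset\partial M$ be an incompressible subsurface whose components have negative Euler characteristic and whose complement in $\partial M$ consists of annuli. There is a finite family $\Omega$ of disjoint incompressible tori and annuli, preserved up to isotopy by every homeomorphism of $(M,S)$. The annuli have boundary in $S$ and are not parallel into $S$. Each component $Y$ of $M$ cut along $\Omega$ satisfies one of the following.

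* (i) $Y$ is Seifert fibred, and $Y\cap S$ is a union of fibres.
* (ii) $Y$ is an $I$-bundle, and $Y\cap S$ is the associated $\partial I$-bundle.
* (iii) $Y$ is the compact core of a finite-volume hyperbolic manifold with totally geodesic boundary. The geodesic boundary corresponds to $Y\cap S$, and the cusps to the rest of $\partial Y$.

**(G2)** (Mostow–Prasad and Waldhausen; see [FNPT, FY].) In case (iii), the isometry group is finite, and each homeomorphism of $(Y,Y\cap S)$ is isotopic to a unique isometry.

**(G3)** ([DL].) Every smooth action of a finite group on $S^3$ is conjugate to an orthogonal action.

### 4.3. Necessity

Realizability passes to each block with its stabilizer, so assume $G$ is a block. For a bond, use the decomposition with one node. The same works for a cycle, where every signed group is linear: if $Q_\sigma\in O(2)$ is the usual dihedral action, use $Q_\sigma\oplus\operatorname{diag}(1,s\det Q_\sigma)$.

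In the remaining cases we may suppress the vertices of degree 2. They are restored by adding, for each subdivided edge, a leaf of the tree whose piece is a cycle. So assume all degrees are at least 3.

Let $G\subset S^3$ realize $H$. Take a regular neighbourhood $N$, made of a ball $N_v$ for each vertex and a 1-handle for each edge. Let $M$ be its exterior, and put $S=M\cap\bigcup_v\partial N_v$. The rest of $\partial M$ consists of one annulus for each edge.

The manifold $M$ is irreducible because $G$ is connected. The surface $S$ is incompressible, because a compressing disc would give a sphere meeting $G$ in one vertex with edges on both sides. Take $\Omega$ from (G1). Every element of $H$ is induced by a homeomorphism preserving $N$, its handle structure, and $\Omega$.

**Step 1: the decomposition.** Call an annulus of $\Omega$ *spanning* if its ends lie on different balls $N_u,N_v$. Such an annulus separates $S^3\setminus\operatorname{int}(N_u\cup N_v)$ into two regions. Each region is bounded by the annulus and two discs, so it is a ball, and we may regard it as a 1-handle from $N_u$ to $N_v$. Both boundary circles of the annulus are essential in $S$. So the two sides contain subgraphs of $G$ whose common vertices are exactly $u$ and $v$.

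Cut $M$ along the spanning annuli, obtaining components $M_t$. Their dual graph is a tree $T$. Assign each edge of $G$ to the component containing its annulus. This is a decomposition of $G$, with pieces $G_t$.

Our homeomorphisms act on $T$. One that is trivial on $G$ fixes all leaves, since every leaf carries an edge, and so it fixes $T$. Thus $H$ acts on $T$, and the decomposition is invariant.

For each spanning annulus on $\partial M_t$, regard the region beyond it as the 1-handle of a virtual edge. This exhibits $M_t$ as the exterior of an embedding of $G_t$.

**Step 2: the other members of $\Omega$.** A torus in $\Omega$ bounds a region $R\subset M$ on the side away from $G$. The torus is incompressible, so Alexander's theorem shows that $R$ is a nontrivial knot exterior.

Now let $A\in\Omega$ be an annulus with both ends on $N_v$. Its ends divide $\partial N_v$ into two discs and an annulus $A_0$. Let $R$ be the region bounded by the torus $A\cup A_0$ on the side away from $N_v$. Both discs meet $G$, and $G\setminus\operatorname{int}N_v$ is connected and misses $A$. Hence $R\subset M$ and $R\cap\partial M=A_0$.

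The closed complement of $R$ consists of $N_v$ and a ball attached along the two discs. So it is a solid torus whose meridian is the core of $A_0$. Thus $R$ is a knot exterior with that meridian. The knot is nontrivial, since $A$ is not parallel to $A_0$.

No region $R$ of either kind meets a spanning annulus, since $R$ meets at most one vertex ball. Any two regions are nested or disjoint, since their frontiers are disjoint and both regions miss the edge annuli. Remove the maximal regions from $M_t$. What remains is a single component $Y$ of $M$ cut along $\Omega$.

**Step 3: fibred components.** The surface $Y\cap S$ is obtained from $M_t\cap S$ by removing annuli. It therefore has at least one component for each vertex of $G_t$, and its Euler characteristic is
$$\sum_{v\in V(G_t)}(2-\deg_{G_t}v).$$
All these degrees are at least 2. In case (i) the sum is zero, so $G_t$ is a cycle and its induced group is linear. In case (ii) the surface has at most two components, so $G_t$ is a bond.

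**Step 4: hyperbolic components.** In case (iii) the sum is negative, so $G_t$ has a vertex of degree at least 3. By (G2), those of our homeomorphisms that stabilize $t$ determine a finite group $J$ of isometries of $Y$.

Replace each maximal region $R\subset M_t$ by a solid torus whose meridian is the longitude of $R$, that is, the slope that is null-homologous in $R$. The ambient manifold remains $S^3$. Indeed, the complement of $R$ is a solid torus whose meridian meets the longitude once. After one replacement, the other regions are still nontrivial knot exteriors in $S^3$, so the argument can be repeated.

If $R$ was bounded by $A\cup A_0$, the new meridian meets the core of $A_0$ once. The new solid torus is then a collar between $A$ and $A_0$, which we absorb into the vertex ball. Consequently $Y$, with its torus boundary components filled as above, is the exterior of a new embedding of $G_t$, with the same edge annuli.

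The group $J$ preserves the family of filling slopes, because the original homeomorphisms do. It acts on the cusp tori and annuli by Euclidean isometries. So its action extends over the filling solid tori and over the 1-handles. It then extends radially over the vertex balls, since finite group actions on $S^2$ are conjugate to orthogonal ones. After smoothing, $J$ acts on $S^3$ preserving an embedded copy of $G_t$. By (G3) we may assume $J\le O(4)$.

The signed automorphism induced on $G_t$ is determined by the effect on the orientation of $Y$, on the edge annuli, and on their ends. So $J$ maps onto the group induced by the stabilizer of $t$. An element of the kernel lies in $SO(4)$ and fixes $G_t$ pointwise. A nontrivial element of $SO(4)$ fixes at most a circle in $S^3$, whereas $G_t$ has a vertex of degree at least 3. So the kernel is trivial, and the induced group is linear. ∎

## 5. Proof of Theorem C

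The characterization follows from Theorem B and Lemma 2.1, since all the induced groups are cyclic 2-groups.

**Membership in coNP.** In a block with at least three edges, pieces with two edges can be removed from a decomposition. Suppress each node of degree 2 that carries no edge, and absorb each leaf that carries one edge into its neighbour. This preserves invariance and does not change the other pieces or their groups. Call the result *reduced*.

A reduced decomposition has $O(|E|)$ nodes. Conditions (M), (I) and (A) can be checked in polynomial time. So $\sigma$, together with the decompositions and the actions on their trees, is a polynomial certificate that $G$ has an achiral embedding.

**Hardness.** Lubiw [L] proved that it is NP-complete to decide whether a graph $\Lambda$ has an automorphism of order 2 fixing no vertex.

Fix a 3-connected nonplanar graph $R$ on $\{1,\dots,r\}$, with $r\ge6$, which has no nontrivial automorphism and in which every edge lies in a triangle. Almost all large graphs have these properties. Define $G$ on $V(\Lambda)\times V(R)$ as follows.

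* Each fibre $\{x\}\times V(R)$ carries a copy of $R$.
* For each ordered pair $x\ne y$, join $(x,1)$ to $(y,2)$, and join $(x,3)$ to $(y,4)$.
* For each ordered pair of adjacent vertices $x,y$ of $\Lambda$, join $(x,5)$ to $(y,6)$.

The fibres are 3-connected, and any two are joined by four disjoint edges. So $G$ is 3-connected.

A vertex has at most one neighbour in any other fibre, and the edges between fibres form a bipartite graph. So the edges that lie in triangles are exactly the edges within fibres. It follows that the automorphisms of $G$ are exactly the maps $\pi\times\mathrm{id}$ with $\pi\in\operatorname{Aut}\Lambda$.

If $\pi$ is an involution fixing no vertex, then $\pi\times\mathrm{id}$ fixes no vertex and reverses no edge. With sign $-1$ it satisfies (I), so $G$ has an achiral embedding.

Conversely, suppose $G$ has an achiral embedding. By Theorem A, some $(\sigma,-1)$ of order $n\geq2$ is elementary. In each of the cases (M), (I) and (A), the fixed set of $\sigma^{n/2}=\pi\times\mathrm{id}$ is planar. Since $R$ is nonplanar, $\pi$ fixes no vertex, and $\pi^2=\mathrm{id}$. ∎

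## 6. Proof of Theorem D

Let $M_5$ be the Möbius ladder on $\mathbb Z/10$, with edges $\{i,i+1\}$ and $\{i,i+5\}$. It is intrinsically chiral, and its automorphism group is the dihedral group of the 10-cycle [F89, FFN]. Take $K_6$ on the vertices $0,1,a,b,c,d$, and let $e$ be the common edge $01$. Put
$$G_1=K_6-e,\qquad G_2=M_5-e,\qquad G=G_1\cup G_2 .$$
The graph $G$ is simple and 2-connected, with 14 vertices. Its only 2-vertex cut is $\{0,1\}$. Let $\iota$ be the automorphism $i\mapsto1-i$ of $M_5$. It reverses the edges $01$, $56$ and $38$.

### The graph is intrinsically chiral

Suppose $(\rho,-1)$ satisfies the condition of Theorem C, with a reduced decomposition. This decomposition has either the single piece $G$ or the two pieces $K_6$ and $M_5$. The second possibility would give an achiral embedding of $M_5$. So $(\rho,-1)$ is elementary on $G$.

The automorphism $\rho$ preserves $G_1$ and $G_2$, and acts on $G_2$ as the identity or as $\iota$. Hence $\rho^2$ fixes $G_2$ pointwise, which excludes (A). Therefore $\rho^2=\mathrm{id}$.

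Suppose $\rho|_{G_2}=\iota$. Then $\rho$ fixes the midpoints of $56$ and $38$. It also fixes a vertex or an edge midpoint of the complete graph on $a,b,c,d$. This excludes (I). The complement of the two midpoints in $G_2$ is connected and invariant, which excludes (M).

Suppose $\rho|_{G_2}=\mathrm{id}$. Then (I) fails. If $\rho$ fixes one of $a,b,c,d$, its fixed set contains a subdivision of the nonplanar graph $M_5$. Otherwise, after renaming, $\rho=(ab)(cd)$, and the cycle $acbd$ is invariant and misses the fixed set. Either way (M) fails.

### The Wu invariant does not detect this

Let $\sigma$ act as $(01)(abcd)$ on $G_1$ and as $\iota$ on $G_2$.

On $K_6$, the pair $(\sigma,-1)$ satisfies (A). Here $F$ consists of the edge $01$, which is reversed, and two midpoints, which are exchanged. Let $k_1$ be an embedding of $K_6$ realizing $(\sigma,-1)$.

Next draw $M_5$ on the 2-sphere as a ladder, with rails $1,2,3,4,5$ and $6,7,8,9,0$. Let the edges $e=01$ and $r=56$ cross once, in the outer face. We can make the diagram invariant under the half-turn that fixes the crossing and the midpoint of $38$. The resulting embedding $k_2$ realizes $(\iota,+1)$. Its mirror image is obtained by switching the crossing.

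Let $f_0$ be the sum (3) of $k_1$ and $k_2$, so that $G_1$ lies in a thin lens around $k_2(e)$. By naturality of the sum, the mirror image of $f_0\sigma$ is obtained from $f_0$ by passing this lens through $r$ at the crossing.

For an integer 1-cochain $\eta$ on $G_1$, put
$$[\eta]=\sum_{e'\in E(G_1)}\eta(e')\,E^{e',r}\in L(G).$$
Let $p:V(G_1)\to\{0,1\}$ record on which side of the crossing each vertex lies in the lens, with $p(0)=0$ and $p(1)=1$. Algebraically, an edge $e'$ passes the crossing $\delta p(e')$ times. Hence, for a sign $\nu=\pm1$,
$$-\sigma^*\mathcal L(f_0)=\mathcal L(f_0)-2\nu[\delta p].\tag{5}$$

By the relations in (W1), the class $[\delta p]$ does not depend on the values of $p$ at $a,b,c,d$. So we may take $p(a)=p(c)=0$ and $p(b)=p(d)=1$. Then $p\sigma=1-p$, and thus $\sigma^*\delta p=-\delta p$.

The edge orbits of $\sigma$ in $G_1$ have lengths $4,4,4,2$. Choose alternate edges in each orbit. Let $\eta=\delta p$ on the chosen edges, and $\eta=0$ on the others. Then
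$$\eta-\sigma^*\eta=\delta p .$$
Since $\sigma$ reverses $r$, we also have $-\sigma^*[\eta]=[\sigma^*\eta]$.

By (W2), there is an embedding $f$ with $\mathcal L(f)=\mathcal L(f_0)-2\nu[\eta]$. By (5),
$$-\sigma^*\mathcal L(f)=\mathcal L(f_0)-2\nu[\delta p+\sigma^*\eta]=\mathcal L(f).\qquad∎$$
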